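# Navigating Archipelagos of Tractability in Single-Exponential Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A strong backdoor into a scattered class is a set of variables whose every instantiation breaks a constraint satisfaction (CSP) instance into components, each over one of several tractable languages. Ganian, Ramanujan and Szeider (SODA 2016) showed that CSP and #CSP can be solved in time $2^{2^{O(k)}}|I|^{O(1)}$ on instances $I$ with such a backdoor of size $k$, provided that the languages are finite and semi-conservative.

We reduce the running time to $2^{O(k)}|I|^{O(1)}$, which is optimal under the Exponential Time Hypothesis (ETH), and we remove the assumption of semi-conservativeness. For counting, and for decision over semi-conservative languages, the same bound holds when $k$ is only the treewidth of the backdoor. Our algorithms do not compute a smallest backdoor, and we show that this task is harder. For languages closed under assignments it can be done in time $2^{O(k^2)}|I|^{O(1)}$, and under ETH the quadratic exponent cannot be improved.

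## 1 Introduction

An instance of the Constraint Satisfaction Problem asks for values of variables that satisfy a list of constraints, and its counting version #CSP asks for the number of solutions. Both problems become polynomial-time solvable for certain sets $\Gamma$ of permitted relations, called *tractable* and *#-tractable* languages. The finite languages of either kind have been classified [2, 3, 23], and the classes $\mathrm{CSP}(\Gamma)$ they define are known as islands of tractability.

Backdoors [22] extend these results to instances that lie near an island. A set of variables is a *strong backdoor* into a class if all its instantiations lead into the class. It is a *weak backdoor* if some instantiation leads to a satisfiable member of the class. Ganian, Ramanujan and Szeider [9] studied backdoors into the *scattered class*, or archipelago,
$$\mathcal H=\mathrm{CSP}(\Gamma_1)\oplus\dots\oplus\mathrm{CSP}(\Gamma_d),$$
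in which different connected components may use different languages. Their main theorem solves (#)CSP in time $2^{2^{O(k)}}|I|^{O(1)}$ when a strong backdoor of size $k$ into $\mathcal H$ exists. It requires each $\Gamma_i$ to be finite, (#-)tractable and *semi-conservative*, that is, to contain all singleton unary relations. They suggested that the running time could be improved, at least for particular languages.

Our main result improves it for all languages, and also drops the last requirement.

**Theorem 1.** *Let $\Gamma_1,\dots,\Gamma_d$ be arbitrary finite tractable (or #-tractable) languages over a finite domain. Given $k$ and an instance $I$ that has a strong backdoor of size at most $k$ into $\mathcal H$, one can solve CSP (or #CSP, respectively) on $I$ in time $2^{O(k)}|I|^{O(1)}$. Moreover, the decision algorithm never accepts an unsatisfiable instance, and it accepts every instance with a weak backdoor of size at most $k$ into $\mathcal H$.*

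The exponent is optimal under ETH. Indeed, if the languages contain the nullary relations, then the $n$ variables of a 3-SAT instance form a strong backdoor of size $n$.

Our second result permits backdoors of unbounded size. The *width* of a backdoor, introduced in [10], is the treewidth of its torso (see Section 2.3). Width never exceeds size, and it can be arbitrarily smaller, as disjoint copies of one instance show.

**Theorem 2.** *Let $\Gamma_1,\dots,\Gamma_d$ be finite languages that are #-tractable (or tractable and semi-conservative). Then #CSP (or CSP, respectively) can be solved in time $2^{O(w)}|I|^{O(1)}$ on instances $I$ that have a strong backdoor of width $w$ into $\mathcal H$. Neither the backdoor nor $w$ needs to be given.*

The algorithm of [9] first closes the languages under assignments and then spends double-exponential time finding a backdoor of size $k$. We determine the cost of this step, and it turns out that this route cannot lead to Theorem 1.

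**Theorem 3.**

*(a) For finite closed languages $\Gamma_1,\dots,\Gamma_d$ (see Section 2.1), one can find a strong backdoor of size at most $k$ into $\mathcal H$, or determine that none exists, in time $2^{O(k^2)}|I|^{O(1)}$.*

*(b) There are four finite, closed, semi-conservative, tractable Boolean languages for which this cannot be done in time $2^{o(k^2)}|I|^{O(1)}$, unless ETH fails.*

The proofs proceed as follows.

1. In Section 3 we compute a family of chains of small separations. For every possible backdoor, some chain cuts the instance into pieces such that a piece with at most $2j$ boundary variables retains at most $k-j$ backdoor variables, for some $j\ge1$ depending on the piece. The drop in the parameter pays for instantiating the boundary. We never replace the backdoor by a different one, and this lets us avoid closing the languages under all assignments.
2. In Section 4 we decompose the instance recursively. In each step we either split the current boundary evenly, or enclose most of it in a tractable region with few neighbors.
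3. In Section 5 we find a smallest backdoor by growing one component at a time. For the lower bound, $O(k)$ backdoor variables select one among $2^{\Theta(k)}$ separation demands, and the rest of the backdoor has to meet all of them.

**Related Work.** Scattered classes generalize the heterogeneous classes of Gaspers et al. [11]. To our knowledge, the bound of [9] has remained the best one for backdoors into scattered CSP classes. For a single language, Ganian et al. [10] proved fixed-parameter tractability by backdoor width using recursive understanding, without a single-exponential bound. Dreier, Ordyniak and Szeider [8] treat a different parameter, backdoor depth, for a single semi-conservative language.

Vertex deletion into scattered *graph* classes with finitely many forbidden induced subgraphs was solved in time $2^{k^{O(1)}}n^{O(1)}$ by Jacob et al. [13], and in time $2^{O(k)}n^{O(1)}$ by Jansen, de Kroon and Włodarczyk [16]. Section 5.1 adapts the branching scheme of [16], while Theorem 3(b) shows that its running time does not carry over to CSP.

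Section 4 follows the recursion of Robertson and Seymour [21] and its extension to $\mathcal H$-treewidth in [15]. The algorithm of [15] calls an exact deletion algorithm, which would be too slow here. We instead search directly for a region with few neighbors, in the spirit of [14]. The branching used for this is of the kind Osipov and Wahlström [20] use in their single-exponential 2-approximation for Steiner Multicut with terminal sets of bounded size. By Lemma 5, backdoor detection for closed languages is a vertex-deletion form of that problem. Encoding values by cuts in parallel paths, as in Section 5.2, is familiar from hardness proofs for Steiner Multicut [1].

Recursion along chains of small separators underlies treewidth reduction [19], tight separator sequences [18, 9] and flow augmentation [17]. The new point in Section 3 is the trade-off between the boundary of a piece and its share of the backdoor, at single-exponential total size. Our progress measures descend from that of Chen, Liu and Lu [6].

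## 2 Preliminaries

### 2.1 Constraint Satisfaction

Fix a finite domain $D$ with $|D|\ge2$. A *constraint* $C$ consists of a sequence of $r\ge0$ variables, possibly with repetitions, and an explicitly listed relation $R\subseteq D^r$. The arity $r$ is regarded as part of $R$. We write $\mathrm{var}(C)$ for the set of variables of $C$, and $C\in\Gamma$ if $R\in\Gamma$. An *instance* $I$ is a finite set of constraints, and $|I|$ is its encoding length.

For a partial assignment $\alpha$, the constraint $C|_\alpha$ keeps the tuples that agree with $\alpha$ and drops the assigned coordinates. We put $I|_\alpha=\{C|_\alpha: C\in I\}$.

An *endomorphism* of $\Gamma$ is a map $D\to D$ that, applied coordinatewise, sends each relation of $\Gamma$ into itself. For $E\subseteq D$, let $\Gamma^E$ consist of the relations obtained from members of $\Gamma$ by fixing zero or more coordinates to values in $E$ and dropping these coordinates. We call $\Gamma$ *closed* if $\Gamma^D=\Gamma$ and $\Gamma$ contains both nullary relations. The closures of semi-conservative languages used in [9] are closed in this sense.

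The following facts are known [5, 4].

**Lemma 1.** *Let $\Gamma$ be a finite language.*

*(a) If $\Gamma$ is tractable and $e$ is an endomorphism whose image $E$ has minimum size, then $\Gamma^E$ is tractable. If $\Gamma$ is semi-conservative, then $E=D$.*

*(b) If $\Gamma$ is #-tractable, then so is $\Gamma^D$.*

*Proof.* (a) Given an instance $I$ over $\Gamma^E$, introduce a variable $z_a$ for each $a\in D$. Rewrite every constraint over $\Gamma$ by putting $z_a$ into the coordinates that were fixed to $a$. Add the constraint $((z_{a_1},\dots,z_{a_r}),R)$ for all $R\in\Gamma$ and $(a_1,\dots,a_r)\in R$. Every solution of $I$ extends to the new instance by $z_a\mapsto a$.

Conversely, let $\tau$ solve the new instance. Then $\varphi(a)=e(\tau(z_a))$ is an endomorphism. The image $\varphi(E)$ of $\varphi\circ e$ lies in $E$, so by minimality $\varphi$ permutes $E$. Choose $m\geq 1$ such that $\varphi^m$ is the identity on $E$. The solution $\varphi^{m-1}\circ e\circ\tau$ sends $z_a$ to $a$ for all $a\in E$, and hence solves $I$. Finally, a semi-conservative language has no endomorphism other than the identity.

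(b) Bulatov and Dalmau [4] proved that #CSP over $\Gamma$ together with all singleton unary relations is polynomial-time Turing reducible to #CSP over $\Gamma$. Replacing each fixed coordinate by a fresh variable with a singleton constraint preserves the number of solutions. ∎

### 2.2 Parameterized Complexity

The domain and the languages $\Gamma_1,\dots,\Gamma_d$ are fixed, and hidden constants may depend on them. We let $\rho\ge1$ be an upper bound on the arities in these languages and put $q=d(\rho+1)$. Input constraints may have any arity.

ETH implies that neither 3-SAT on $n$ variables nor 3-Coloring on $n$ vertices can be solved in time $2^{o(n)}$ [12]. See [7] for further background, including tree decompositions.

### 2.3 Backdoors, Primal Graphs and Scattered Classes

The class $\mathcal H$ consists of the instances that can be partitioned into variable-disjoint parts $I_1,\dots,I_d$ with $I_i\in\mathrm{CSP}(\Gamma_i)$. A set $X$ of variables is a strong backdoor if $I|_\alpha\in\mathcal H$ for all $\alpha:X\to D$. It is a weak backdoor if $I|_\alpha$ is satisfiable and lies in $\mathcal H$ for some $\alpha:X\to D$.

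The *primal graph* $G$ has the set $V$ of variables of $I$ as its vertex set, and two variables are adjacent if they share a constraint. We identify components with their vertex sets. The open and closed neighborhoods of $A\subseteq V$ are $N(A)$ and $N[A]$. We write $I[A]$ for the set of constraints with *at least one* variable in $A$. All variables of these constraints lie in $N[A]$.

**Observation 1.** *Let $\alpha:X\to D$. If $I|_\alpha\in\mathcal H$, then for each component $A$ of $G-X$ there is an $i$ with $I[A]|_\alpha\in\mathrm{CSP}(\Gamma_i)$. The converse holds if the languages contain both nullary relations.*

The *torso* of $X$ arises from $G[X]$ by turning $N(A)$ into a clique for every component $A$ of $G-X$. The *width* of $X$ is the treewidth of its torso.

### 2.4 Separations

A *separation* of $G$ is a map $f:V\to\{0,1,2\}$ such that no edge joins a vertex labeled 0 to a vertex labeled 2. Its *separator* is $S(f)=f^{-1}(1)$, and its *order* is $|f|=|S(f)|$. Maps are compared pointwise, and $\wedge,\vee$ denote pointwise minimum and maximum. The constant separations with labels 0 and 2 are written $\mathbf 0$ and $\mathbf 2$. For arbitrary maps $\ell,u:V\to\{0,1,2\}$, let $[\ell,u]$ be the set of separations $f$ with $\ell\le f\le u$.

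For $P\subseteq Q\subseteq V$, let $\lambda(P,Q)$ be the minimum of $|N(B)|$ over all $B$ with $P\subseteq B\subseteq Q$. The sets attaining it are the *minimizers* for $(P,Q)$. We use the following standard facts.

**Lemma 2.**

*(a) If $m$ has minimum order in $[\ell,u]$ and $f\in[\ell,u]$, then $f\wedge m$ and $f\vee m$ lie in $[\ell,u]$ and have order at most $|f|$. In polynomial time one can compute an inclusion-maximal chain of minimum-order members of $[\ell,u]$, or detect that $[\ell,u]$ is empty.*

*(b) If $B$ is a minimizer for $(P,Q)$ and $P\subseteq A\subseteq Q$, then $|N(A\cup B)|\le|N(A)|$. There are a least and a greatest minimizer with respect to inclusion, and both can be computed in polynomial time.*

*Proof.* (a) The set $[\ell,u]$ is closed under $\wedge$ and $\vee$, and $|f\wedge m|+|f\vee m|=|f|+|m|$. This gives the first claim.

The separators of members of $[\ell,u]$ are exactly the sets that avoid $\{\ell=2\}\cup\{u=0\}$ and meet every path from $\{\ell\ge1\}$ to $\{u\le1\}$. So a member of minimum order is found by a minimum cut computation. To look for one strictly between $m<m'$, try all pairs $x,y$ and add the bounds $m\le f\le m'$, $f(x)>m(x)$ and $f(y)<m'(y)$. The ends of the chain are treated likewise, and a chain has at most $2|V|+1$ members.

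(b) The function $|N(\cdot)|$ is submodular. This gives the inequality and shows that minimizers are closed under union and intersection. The value $\lambda(P,Q)$ is the minimum order of a separation that is 2 on $P$ and at most 1 outside $Q$. A vertex $v\in Q\setminus P$ lies in the least minimizer if and only if deleting it from $Q$ raises this value. It lies in the greatest minimizer if and only if adding it to $P$ does not. ∎

## 3 Small Backdoors to Scattered Classes

In this section we prove the decision part of Theorem 1. The counting part is a special case of Theorem 2.

A *link* is a pair $(g,h)$ of distinct separations with $g\le h$. Its *interior* is
$$J(g,h)=\{v: g(v)=0,\ h(v)=2\}.$$
Note that $N(J(g,h))\subseteq S(g)\cup S(h)$. Our main technical lemma concerns graphs only.

**Lemma 3.** *Given a connected graph $G$ on $n$ vertices, distinct vertices $s,t$ and an integer $k$, one can compute in time $2^{O(k)}n^{O(1)}$ sets of links $\mathcal L_1,\dots,\mathcal L_k$ with the following properties.*

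1. *Every $(g,h)\in\mathcal L_j$ satisfies $|g|,|h|\le j$.*
2. *Both $|\mathcal L_j|$ and $\sum_{(g,h)\in\mathcal L_j}|J(g,h)|$ are at most $81^jn$.*
3. *Suppose that $|X|\le k$ and no component of $G-X$ contains both $s$ and $t$. Then there is a chain $\mathbf 0=g_0<\dots<g_m=\mathbf 2$ in which each pair $(g_{i-1},g_i)$ belongs to some $\mathcal L_j$ with $|X\cap J(g_{i-1},g_i)|\le k-j$.*

We first derive the theorem from this lemma in Section 3.1, and then prove the lemma in Section 3.2.

### 3.1 Solving instances along a chain

Instantiating variables can turn a tractable language into an intractable one. We therefore follow a solution that uses only harmless values. Let $e_i$ be an endomorphism of $\Gamma_i$ whose image $E_i$ has minimum size, and put $\Delta_i=\Gamma_i^{E_i}$. Each $\Delta_i$ is tractable by Lemma 1.

**Definition 1.** A *$k$-witness* for $I$ is a pair $(\sigma,X)$, where $\sigma$ is a solution of $I$ and $X$ is a set of at most $k$ variables, such that every component $A$ of $G-X$ has an index $i$ with $\sigma(A)\subseteq E_i$ and $I[A]|_{\sigma|X}\in\mathrm{CSP}(\Delta_i)$.

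**Lemma 4.**

*(a) An instance with a weak backdoor of size at most $k$ has a $k$-witness.*

*(b) Let $(\sigma,X)$ be a witness for $I$, let $J\subseteq V$, and let $\gamma$ be the restriction of $\sigma$ to $N(J)$. Then $I[J]|_\gamma$ has an $|X\cap J|$-witness.*

*Proof.* (a) Let $\alpha:X\to D$ be such that $I|_\alpha$ lies in $\mathcal H$ and has a solution $\tau$. On each component $A$ of $G-X$, replace $\tau$ by $e_i\circ\tau$, where $i$ is the index from Observation 1. The constraints of $I[A]|_\alpha$ are in $\Gamma_i\subseteq\Delta_i$, so they remain satisfied. Together with $\alpha$, this defines the required $\sigma$.

(b) The new instance has primal graph $G[J]$, and we take the pair $(\sigma|J,X\cap J)$. A component $A'$ of $G[J]-X$ lies in a component $A$ of $G-X$, say with index $i$. Let $C\in I[A']$. Instantiating the variables of $C$ that lie in $X$ gives a constraint in $\Delta_i$. Its other variables outside $J$ belong to $A$ and so receive values in $E_i$. Instantiating them keeps the constraint in $\Delta_i$. ∎

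*Proof of Theorem 1 (decision).* A strong backdoor of a satisfiable instance is also a weak backdoor. By Lemma 4(a), it therefore suffices to give a procedure $\mathrm{Solve}(I,k)$ that accepts only satisfiable instances and accepts all instances with a $k$-witness.

The procedure rejects if a nullary constraint is false. Otherwise it treats the components separately, each with parameter $k$, and accepts if all are accepted. So assume that $G$ is connected and there are no nullary constraints. If $I$ has one variable, or lies in some $\mathrm{CSP}(\Delta_i)$, we decide it directly.

Otherwise choose, for each $i$, a constraint $C_i\in I$ with $C_i\notin\Delta_i$, and mark $\min\{\rho+1,|\mathrm{var}(C_i)|\}$ of its variables. If only one variable is marked in total, mark a second one. At most $q$ variables are marked. Fix a marked variable $s$. For every other marked variable $t$, apply Lemma 3 to $s,t$ and build the following digraph.

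The nodes are pairs $(g,\beta)$, where $g$ occurs in a computed link and $\beta:S(g)\to D$. Consider a link $(g,h)\in\mathcal L_j$ with interior $J$, and an assignment $\gamma:S(g)\cup S(h)\to D$. We add an arc from $(g,\gamma|S(g))$ to $(h,\gamma|S(h))$ if

- $\gamma$ satisfies all constraints whose variables lie in $S(g)\cup S(h)$, and
- $J=\emptyset$ or $\mathrm{Solve}(I[J]|_\gamma,k-j)$ accepts.

We accept if, for some $t$, there is a directed path from $(\mathbf 0,\emptyset)$ to $(\mathbf 2,\emptyset)$.

**Correctness.** We use induction on $k$. Suppose that such a path exists, with separations $g_0<\dots<g_m$. Put
$$B_i=\{v:g_{i-1}(v)\le1\le g_i(v)\}=S(g_{i-1})\cup J(g_{i-1},g_i)\cup S(g_i).$$
The $i$-th arc yields an assignment of $B_i$ that satisfies all constraints with variables in $B_i$ and agrees with both ends of the arc. Each variable belongs to $B_i$ for a nonempty interval of indices, and $B_i\cap B_{i+1}=S(g_i)$. Hence these assignments combine into one assignment of $V$.

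For a constraint $C$, take the least $i$ such that $g_i\ge1$ on all of $\mathrm{var}(C)$. Then $g_{i-1}$ is 0 somewhere on the clique $\mathrm{var}(C)$, and thus at most 1 on all of it. So $\mathrm{var}(C)\subseteq B_i$, and $C$ is satisfied.

Conversely, let $(\sigma,X)$ be a $k$-witness. Suppose that a component of $G-X$, say with index $i$, contains all marked variables. Then $C_i|_{\sigma|X}$ lies in $\Delta_i$. But this constraint either equals $C_i$ or has arity above $\rho$, a contradiction. Hence for some marked $t\ne s$, no component of $G-X$ contains both $s$ and $t$. Take the chain given by Lemma 3 and assign its separators according to $\sigma$. By Lemma 4(b) and induction, all arcs along this chain are present.

**Running Time.** Put $b=81q|D|^2$ and consider a call on $n$ variables. By Lemma 3, the calls it makes with parameter $k-j$ have at most $q|D|^{2j}81^jn\le b^jn$ variables in total. By induction, the sum of the numbers of variables over its entire recursion tree is at most
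$$n+\sum_{j=1}^k b^j(3b)^{k-j}n\le(3b)^kn.$$
Every recursive call has a variable, so this also bounds the number of calls. Apart from recursion, each call takes time $2^{O(k)}|I|^{O(1)}$. ∎

### 3.2 Computing the chains

We refine the link $(\mathbf 0,\mathbf 2)$ recursively, keeping pointwise bounds on an unknown separation that represents $X$. Each refinement raises the minimum order within these bounds, or forces a further vertex into the separator.

*Proof of Lemma 3.* A *cell* is a tuple $(g,h,\ell,u)$, where $(g,h)$ is a link and $\ell,u$ are maps with $g\le\ell\le u\le h$. For a cell, let $\lambda$ be the minimum order in $[\ell,u]$, with $\lambda=\infty$ if this set is empty. Let $Z=\{v:\ell(v)=u(v)=1\}$, so that $|Z|\le\lambda$.

We build a tree of cells. The root has the link $(\mathbf 0,\mathbf 2)$, and its only nontrivial bounds are $\ell(s)=1$ and $u(t)=1$. At the root $Z=\emptyset$, and $\lambda\ge1$ because $G$ is connected. A cell is processed by the first applicable case.

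- If $\lambda>k$, the cell is discarded.
- If $\lambda=|Z|$, the cell is a leaf and $(g,h)$ is added to $\mathcal L_\lambda$.
- Otherwise, compute a maximal chain $m_1<\dots<m_r$ of separations of order $\lambda$ in $[\ell,u]$, and choose $p_i\in S(m_i)\setminus Z$ for $1\le i\le r$. Put $m_0=g$ and $m_{r+1}=h$. For each $0\le i\le r$ with $m_i\ne m_{i+1}$, form the cell
$$(m_i,\ m_{i+1},\ \ell\vee m_i,\ u\wedge m_{i+1}).$$
For each way of giving those of $p_i,p_{i+1}$ that are defined a label within these bounds, create a child by setting both bounds at these vertices to the chosen labels.

Each index $i$ contributes at most nine children. Bounds only become tighter, so neither $\lambda$ nor $Z$ decreases along the tree.

**Claim 1.** *Every cell satisfies $|g|,|h|\le\lambda$ and $Z\cap J(g,h)=\emptyset$.*

The first statement follows by induction, since $m_1,\dots,m_r$ have order $\lambda$. For the second, the interior of a child is contained in that of its parent and avoids $p_i$ and $p_{i+1}$. The bounds on it are therefore unchanged. Thus the bounds on any interior are those of the root, where $Z=\emptyset$.

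**Claim 2.** *The value $\lambda+|Z|$ strictly increases from a cell to each child.*

Suppose that a child for index $i$ has the same $\lambda$ as its parent, and let $f$ be a separation of order $\lambda$ within the bounds of the child. Then $f\in[\ell,u]$ and $m_i\le f\le m_{i+1}$. By maximality of the chain, $f=m_a$ for some $a\in\{i,i+1\}\cap\{1,\dots,r\}$. So the label chosen for $p_a$ is $f(p_a)=1$, and $p_a$ has entered $Z$.

Claim 1 gives Property 1. By Claim 2, the tree has depth at most $2k$, and a leaf that contributes to $\mathcal L_j$ has depth at most $2j-1$. Give a cell the weight $\sum_v(h(v)-g(v))$, which is at least $\max\{1,|J(g,h)|\}$. Weights add up along a chain, so the children of a cell have at most nine times its weight in total. The cells at depth $i$ therefore have total weight at most $2n\cdot9^i$. Summing over $i\le 2j-1$ gives Property 2, and summing over all depths gives the running time.

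For Property 3, call a cell *consistent* if some $f\in[\ell,u]$ satisfies $|f|\le k$ and $X\cap J(g,h)\subseteq S(f)$. The root is consistent: label $X$ by 1, the component of $G-X$ containing $s$ (if any) by 2, and all other vertices by 0. It remains to prove the following.

**Claim 3.** *For every consistent cell there is a chain from $g$ to $h$ whose links are as required in Property 3.*

We use induction from the leaves. A consistent cell is not discarded. If it is a leaf with $j=\lambda=|Z|$, then by Claim 1 the sets $Z$ and $X\cap J(g,h)$ are disjoint subsets of $S(f)$. Hence $|X\cap J(g,h)|\le k-j$, and the single link $(g,h)$ suffices.

Otherwise, for each $i$ with $m_i\neq m_{i+1}$, put $f_i=(f\vee m_i)\wedge m_{i+1}$. We have $f\vee m_0=f$, and a meet with $m_{r+1}$ changes no member of $[\ell,u]$. All other joins and meets are covered by Lemma 2(a). Thus $|f_i|\le k$ and $\ell\vee m_i\le f_i\le u\wedge m_{i+1}$. Furthermore, $f_i$ agrees with $f$ on $J(m_i,m_{i+1})\subseteq J(g,h)$. The child whose labels at $p_i,p_{i+1}$ are those of $f_i$ is therefore consistent. Concatenating the chains of these children proves the claim and the lemma. ∎

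## 4 Backdoors of Small Width

This section proves Theorem 2. We replace each $\Gamma_i$ by $\Gamma_i^D$ together with the nullary relations. This preserves (#-)tractability by Lemma 1, and every strong backdoor remains one. So we may assume that the languages are closed.

**Definition 2.** A set $A\subseteq V$ is *tame* if for every $\gamma:V\setminus A\to D$ there is an $i$ with $I[A]|_\gamma\in\mathrm{CSP}(\Gamma_i)$.

Only the values on $N(A)$ matter, so tameness can be tested in time $|D|^{|N(A)|}|I|^{O(1)}$.

### 4.1 Finding tame sets

**Lemma 5.** *For finite closed languages the following hold.*

*(a) A set $X$ is a strong backdoor if and only if all components of $G-X$ are tame.*

*(b) Every subset of a tame set is tame.*

*(c) If $A$ is not tame, then a non-tame subset of size at most $q$ can be found in time $|D|^{|N(A)|}|I|^{O(1)}$.*

*Proof.* Part (a) is Observation 1.

For (b), let $A'\subseteq A$ with $A$ tame, and let $\gamma:V\setminus A'\to D$. Take the index $i$ provided for the restriction of $\gamma$ to $V\setminus A$. Each constraint of $I[A']|_\gamma$ arises from a constraint in $\Gamma_i$ by instantiating further variables, and so lies in $\Gamma_i$.

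For (c), find $\alpha:N(A)\to D$ and $C_1,\dots,C_d\in I[A]$ with $C_i|_\alpha\notin\Gamma_i$. From each set $\mathrm{var}(C_i)\cap A$ choose $\rho+1$ variables, or all of them if there are fewer. Let $O$ be the set of chosen variables, and extend $\alpha$ to $\gamma:V\setminus O\to D$. Each $C_i$ lies in $I[O]$, and $C_i|_\gamma$ equals $C_i|_\alpha$ or has arity above $\rho$. So $O$ is not tame. ∎

**Lemma 6.** *Given $P\subseteq V$ and $k$, one can find a tame set $A\supseteq P$ with $|N(A)|\le k$, or determine that none exists, in time $2^{O(k)}|I|^{O(1)}$.*

*Proof.* We search for $A$ inside a set $Q\supseteq P$, initially $Q=V$. Let $B$ be the least minimizer for $(P,Q)$. If $|N(B)|>k$, the branch fails. Otherwise, if $B$ is tame, we output it.

In the remaining case, Lemma 5(c) gives a non-tame set $O\subseteq B$ with $|O|\le q$. By Lemma 5(b), every tame superset of $P$ misses some $v\in O\setminus P$. We branch over these $v$ and delete $v$ from $Q$. Every minimizer contains $v$, so $\lambda(P,Q)$ increases. The search tree thus has depth at most $k+1$ and degree at most $q$. ∎

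### 4.2 Decomposing and counting

**Lemma 7.** *Given $W\subseteq V$ and $k\geq1$, one can in time $2^{O(k+|W|)}|I|^{O(1)}$ either*

- *find a set $S$ with $|S|\le k$ such that each component of $G-S$ is tame or contains at most $\frac23|W|$ vertices of $W$, or*
- *correctly report that no strong backdoor has width less than $k$.*

*Proof.* We perform two searches. First, apply Lemma 6 to every $P\subseteq W$ with $|P|>|W|/2$. If it returns $A$, then $S=N(A)$ is as required, since each component of $G-S$ is contained in $A$ or disjoint from it.

Second, try every map $W\to\{0,1,2\}$ that uses each of the labels 0 and 2 at most $\frac23|W|$ times. If one extends to a separation $f$ of order at most $k$, then $S=S(f)$ is as required.

Suppose that $X$ is a strong backdoor whose torso has a tree decomposition $T$ with bags of size at most $k$. We show that one of the searches succeeds. Place each vertex of $X$ at a node whose bag contains it. Place each component $A$ of $G-X$, as a whole, at a node whose bag contains the clique $N(A)$. Choose a node $x$ such that each component of $T-x$ receives at most $|W|/2$ vertices of $W$, and let $Y$ be its bag.

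A component of $G-X$ placed at $x$ is a tame component of $G-Y$. Every other component of $G-Y$ is placed within a single component of $T-x$, because this holds for the two ends of each of its edges.

So if a component of $G-Y$ contains more than half of $W$, it is tame and the first search succeeds. Otherwise, collect components of $G-Y$ in decreasing order of their share of $W$, until they contain at least $|W|/3$ vertices of $W$ or none is left. The collected components together contain at most $\frac23|W|$ vertices of $W$, and so do the others. Labeling these two groups by 0 and 2, and $Y$ by 1, shows that the second search succeeds. ∎

*Proof of Theorem 2.* We describe counting. For decision, replace sums and products by disjunctions and conjunctions. We run the following procedure for $k=1,2,\dots$, moving to the next value whenever Lemma 7 returns no set. This cannot happen once $k>w$.

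For $U\subseteq V$ and $\beta:N(U)\to D$, let $c_U(\beta)$ be the number of solutions of $I[U]|_\beta$. We compute the table $c_U$ recursively for connected sets $U$ that satisfy the following invariant:
$$|N(U)|\le3k+3,\qquad\text{or}\qquad U\text{ is tame and }|N(U)|\le4k+4.$$
We start with the components of $G$. The answer is the product of their counts, or 0 if a nullary constraint is false.

If $U$ is tame, each entry of $c_U$ is computed in polynomial time by the algorithm for some $\Gamma_i$. Otherwise apply Lemma 7 to $W=N(U)$ and obtain $S$. Pick any $v\in U$ and put $Y=(S\cap U)\cup\{v\}$. Each component $U'$ of $G[U\setminus Y]$ lies in a component $K$ of $G-S$, and
$$N(U')\subseteq(W\cap K)\cup S\cup\{v\}.$$
If $K$ is tame, then so is $U'$, and $|N(U')|\le4k+4$. If not, then $|N(U')|\le(2k+2)+k+1=3k+3$. So the invariant holds and we can compute all tables $c_{U'}$.

Every constraint of $I[U]$ either has all its variables in $W\cup Y$, or belongs to $I[U']$ for exactly one $U'$. Therefore
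$$c_U(\beta)=\sum_{\gamma}\ \prod_{U'}c_{U'}\big((\beta\cup\gamma)|N(U')\big),$$
where $\gamma$ ranges over the assignments of $Y$ for which $\beta\cup\gamma$ satisfies the constraints of the first kind.

The sets $Y$ and the tame sets at which the recursion stops are nonempty and pairwise disjoint. Hence there are at most $|V|$ calls, and each takes time $2^{O(k)}|I|^{O(1)}$. ∎

This also completes the proof of Theorem 1.

## 5 Detecting Strong Backdoors to Scattered Classes

### 5.1 The algorithm

Let the languages be finite and closed. If a constraint has more than $k+\rho$ variables, then no strong backdoor of size at most $k$ exists, so we assume that there is no such constraint.

Following the scheme of [16], we grow a region on one side of the backdoor and record which languages it has ruled out. Here the record must be kept separately for each assignment of the partial backdoor. It can therefore grow $2^{O(k)}$ times in a row, which causes the quadratic exponent.

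**Definition 3.** A *state* is a triple $(Z,P,Q)$ with $P\subseteq Q\subseteq V\setminus Z$. It is *viable* if there are a strong backdoor $X\supseteq Z$ with $|X|\le k$ and a tame set $A$ with $P\subseteq A\subseteq Q\setminus X$ and $N(A)\subseteq X$.

The initial state $(\emptyset,\emptyset,V)$ is viable exactly when the desired backdoor exists, since we may take $A=\emptyset$. For a state, we write $N_Z(B)=N(B)\setminus Z$. The value $\lambda=\lambda(P,Q)$ and the minimizers always refer to the graph $G-Z$.

The *profile* of a constraint $C$ is
$$\pi(C)=\{(\alpha,i):\ \alpha:Z\to D,\ 1\le i\le d,\ C|_\alpha\notin\Gamma_i\}.$$
Let $\Pi$ be the union of the profiles of all constraints $C$ with $\emptyset\ne\mathrm{var}(C)\setminus Z\subseteq P$. A constraint is *new* if its profile is not contained in $\Pi$. Let $U$ be the set of variables that occur in new constraints.

**Lemma 8.** *If $(Z,P,Q)$ is viable and $B$ is a minimizer disjoint from $U$, then $B$ is tame and $(Z,B,Q)$ is viable.*

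*Proof.* Let $X$ and $A$ be as in Definition 3, and put $A'=A\cup B$. We first show that $A'$, and hence $B$, is tame.

Given $\gamma:V\setminus A'\to D$, extend it to $\gamma^+:V\setminus A\to D$, and choose $i$ with $I[A]|_{\gamma^+}\in\mathrm{CSP}(\Gamma_i)$. Let $\alpha=\gamma|Z$. Every constraint $C$ that contributes to $\Pi$ lies in $I[A]$ and satisfies $C|_\alpha=C|_{\gamma^+}$. So $(\alpha,i)\notin\Pi$.

Now let $C\in I[A']$. If $C$ has a variable in $B$, it is not new. Then $C|_\alpha\in\Gamma_i$, and hence $C|_\gamma\in\Gamma_i$. Otherwise $C\in I[A]$ and $C|_\gamma=C|_{\gamma^+}\in\Gamma_i$. Thus $A'$ is tame.

Put $X'=(X\setminus N[A'])\cup N(A')\cup Z$. We have $N_Z(A)\subseteq X\cap N[A']$, and Lemma 2(b) gives $|N_Z(A')|\le|N_Z(A)|$. Hence
$$|X'\setminus Z|\le|X\setminus Z|-|N_Z(A)|+|N_Z(A')|\le|X\setminus Z|.$$
A component of $G-X'$ is either contained in $A'$ or disjoint from $N[A']$. In the latter case it avoids $X$ and lies in a component of $G-X$. In both cases it is tame. So $X'$ is a strong backdoor, and $X'$ and $A'$ show that $(Z,B,Q)$ is viable. ∎

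**Branching rules.** At a state, we fail if $|Z|+\lambda>k$. Otherwise we output $Z$ if it is a strong backdoor. If neither happens, let $B_0$ be the least minimizer and apply the one rule below whose condition holds. Listed triples that are not states are omitted. We write $Z+x$ for $Z\cup\{x\}$ and $Q-x$ for $Q\setminus\{x\}$.

**Rule 1** ($B_0\cap U\ne\emptyset$). Choose a new constraint $C$ with a variable $v\in B_0$. The children are

- (a) $(Z,P,Q-v)$;
- (b) $(Z+x,P,Q-x)$ for each $x\in\mathrm{var}(C)\setminus Z$;
- (c) $(Z,P\cup(\mathrm{var}(C)\setminus Z),Q)$.

**Rule 2** ($B_0\cap U=\emptyset$ and $\lambda>0$). Let $B$ be the greatest minimizer for $(P,Q\setminus U)$. Since $B_0$ avoids $U$, this is also the greatest minimizer for $(P,Q)$ that avoids $U$. Choose $x\in N_Z(B)$. The children are

- (a) $(Z+x,B,Q-x)$;
- (b) $(Z,B+x,Q)$.

**Rule 3** ($B_0\cap U=\emptyset$ and $\lambda=0$). Fail if $B_0$ is not tame. Otherwise choose $x$ in a non-tame component of $G-Z$, which exists by Lemma 5(a). The children are

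- (a) $(Z+x,\emptyset,V\setminus(Z+x))$;
- (b) $(Z,\{x\},V\setminus Z)$.

**Lemma 9.** *Every viable state outputs a backdoor or has a viable child.*

*Proof.* Let $X$ and $A$ be as in Definition 3. Then $|Z|+\lambda\le|Z|+|N_Z(A)|\le k$, so the first test does not fail.

In Rule 1, child (a) is viable if $v\notin A$. If $v\in A$, then $\mathrm{var}(C)\subseteq A\cup X$. In this case a child (b) is viable if $\mathrm{var}(C)\setminus Z$ meets $X$, and child (c) is viable if it does not.

In Rule 2, Lemma 8 allows us to assume $B\subseteq A$. Then $x\in X$ or $x\in A$, which makes (a) or (b) viable.

In Rule 3, $B_0$ is tame by Lemma 8. If $x\in X$, then (a) is viable, with the empty set as the tame set. Otherwise (b) is viable, with the component of $G-X$ that contains $x$. ∎

*Proof of Theorem 3(a).* Every output is a strong backdoor of size at most $k$, and each state is processed in time $2^{O(k)}|I|^{O(1)}$. By Lemma 9, it remains to show that the search tree has $2^{O(k^2)}$ nodes.

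Consider the measure $\mu=2|Z|+\lambda$, which is at most $2k$ at every node with children. In child 1(a), $\lambda$ increases because every minimizer contains $v$. In children 1(b), 2(a) and 3(a), $|Z|$ increases by one and $\lambda$ drops by at most one. So $\mu$ increases in all these children. In children 1(c), 2(b) and 3(b), it does not decrease.

Call a step *slow* if it leaves $\mu$ unchanged. Each node has at most one slow step to a child, and both $Z$ and $\lambda$ are constant along a path of slow steps. We bound the length of such a path.

- A step 1(c) strictly enlarges $\Pi$.
- A slow step 2(b) does not shrink $\Pi$. The least minimizer of the child is a minimizer of the parent that strictly contains $B$, so it meets $U$. If $\Pi$ is unchanged, then so is $U$, and the child applies Rule 1.
- A step 3(b) occurs at most once on the path. At the next application of Rule 3 we have $x\in B_0$ and $N_Z(B_0)=\emptyset$. So $B_0$ contains the non-tame component of $x$, and the rule fails.

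Thus any two consecutive slow steps other than 3(b) enlarge $\Pi$. Since $|\Pi|\le L:=d|D|^k$, a path of slow steps has at most $4L+4$ nodes.

Every node has at most $k+\rho+2$ children. Contracting all slow steps gives a tree of depth at most $2k+1$, in which every node has at most $(4L+4)(k+\rho+2)=2^{O(k)}$ children. The search tree therefore has $2^{O(k^2)}$ nodes. ∎

### 5.2 A matching lower bound

Let $D=\{0,1\}$, and let $R_1,\dots,R_4$ be the four binary relations with exactly three tuples. Let $\Gamma_i$ consist of all Boolean relations of arity at most two except $R_i$. These languages are closed and semi-conservative. They are tractable because they are expressible in 2-SAT.

We reduce from 3-Coloring in two steps. The first produces a separation problem with a small budget and exponentially many demands. The second turns the demands into constraints.

**From colorings to demands.** After adding isolated vertices, the input graph $H$ has $m^2$ vertices for some $m\ge2$. Divide them into groups $V_1,\dots,V_m$ of size $m$. Number the maps from each group to the three colors by $1,\dots,M$, where $M=3^m$.

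Let $F$ be the graph that consists of $2m$ internally disjoint paths between two vertices $s$ and $t$. For each group $i$ there are two paths,
$$s=p^i_0,\ p^i_1,\dots,\ p^i_{M+1}=t\qquad\text{and}\qquad s=\bar p^i_0,\ \bar p^i_1,\dots,\ \bar p^i_{M+1}=t.$$
The *demands* are the following vertex sets:

- (D1) $\{p^i_1,p^i_M\}$ and $\{\bar p^i_1,\bar p^i_M\}$, for all $i$;
- (D2) $\{t,\ p^i_{a+1},\ \bar p^i_{M+1-a}\}$, for all $i$ and $1\le a\le M$;
- (D3) $\{p^i_{a-1},\ \bar p^i_{M-a},\ p^j_{b-1},\ \bar p^j_{M-b}\}$, whenever $i<j$ and map $a$ on $V_i$ together with map $b$ on $V_j$ is not a proper coloring of $H[V_i\cup V_j]$.

A set $Y\subseteq V(F)$ *splits* a demand if no component of $F-Y$ contains the demand.

**Lemma 10.** *$H$ is 3-colorable if and only if some set of at most $2m$ vertices splits all demands.*

*Proof.* Let a proper coloring use map $a_i$ on $V_i$, and put $Y=\{p^i_{a_i},\bar p^i_{M+1-a_i}:1\le i\le m\}$. Then $F-Y$ has two components, the side of $s$ and the side of $t$. The demands (D1) are split. A demand (D2) could only lie on the side of $t$, which requires both $a\ge a_i$ and $a<a_i$.

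The pair $\{p^i_{a-1},\bar p^i_{M-a}\}$ never lies on the side of $t$, as this requires both $a>a_i+1$ and $a<a_i-1$. It lies on the side of $s$ exactly when $a=a_i$. Since the coloring is proper, the demands (D3) are split.

Conversely, let $Y$ with $|Y|\le 2m$ split all demands. By (D1), it consists of exactly one inner vertex of each path, say $p^i_{a_i}$ and $\bar p^i_{c_i}$. Demand (D2) with $a=a_i$ forces $c_i\ge M+1-a_i$. So $p^i_{a_i-1}$ and $\bar p^i_{M-a_i}$ lie on the side of $s$ for every $i$. By (D3), the maps $a_1,\dots,a_m$ form a proper coloring. ∎

**From demands to backdoors.** There are $2^{O(m)}$ demands. We can therefore give them distinct codes in $\{0,1\}^r$ for some $r=O(m)$. Put $k=2m+r$. The instance $I$ uses the vertices of $F$ as variables, together with *selectors* $y_1,\dots,y_r$ and some private variables. Each private variable occurs in only one constraint. The constraints are as follows.

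1. For each edge $vv'$ of $F$, there is the constraint $((v,v'),D^2)$.
2. For each selector $y$, there are $k+1$ constraints $((y,z,z'),D^3)$ with private $z,z'$.
3. Consider a demand with code $c$, and list its members as $v_1,\dots,v_4$, with repetitions if needed. For each $i\in\{1,\dots,4\}$ there is a constraint on $(y_1,\dots,y_r,v_i,z)$ with private $z$. Its relation is $\{(c',a,b): c'\ne c\text{ or }(a,b)\in R_i\}$.

The instance can be constructed in time $2^{O(m)}$.

**Lemma 11.** *$I$ has a strong backdoor of size at most $k$ into $\mathcal H$ if and only if some set of at most $2m$ vertices splits all demands.*

*Proof.* Let $Y$ with $|Y|\le 2m$ split all demands, and let $X$ consist of $Y$ and the selectors. After any assignment of $X$, all constraints have arity at most two. A relation $R_i$ can arise only from the demand, if any, whose code was assigned to the selectors. It then occurs on $(v_i,z)$, and only if $v_i\notin Y$. A component containing all of $R_1,\dots,R_4$ would thus place this demand inside a component of $F-Y$. So every component misses some $R_i$ and lies in $\mathrm{CSP}(\Gamma_i)$.

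Conversely, let $X$ be a strong backdoor with $|X|\le k$. It contains every selector, since otherwise a ternary constraint of type 2 would survive. Form $Y$ from $X\cap V(F)$ by adding $v_i$ for each constraint of type 3 whose private variable lies in $X$. Then $|Y|\le k-r=2m$.

Suppose that a demand lies in a component of $F-Y$. Assign its code to the selectors, and assign the rest of $X$ arbitrarily. The four constraints of this demand become $R_1,\dots,R_4$ and lie in one component. No $\Gamma_i$ contains all four relations, a contradiction. ∎

*Proof of Theorem 3(b).* We have $k=O(m)$ and $|I|=2^{O(m)}$. By Lemmas 10 and 11, an algorithm with running time $2^{o(k^2)}|I|^{O(1)}$ would decide 3-Coloring on $m^2$ vertices in time $2^{o(m^2)}$. This contradicts ETH. ∎

## 6 Concluding Remarks

A backdoor of size $k$ into a scattered class of finite (#-)tractable languages can always be exploited in time $2^{O(k)}|I|^{O(1)}$. For closed languages, finding such a backdoor takes time $2^{O(k^2)}|I|^{O(1)}$. Both exponents are optimal under ETH, so solving the instance is strictly easier than detecting the backdoor.

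Three questions remain. First, the decision part of Theorem 2 still assumes semi-conservative languages, and we do not know whether this is necessary. Second, our lower bound uses four languages, so detection may be faster for two or three. Third, we have not optimized the base of the exponential in Theorem 1, and it would be interesting to know how close it can be brought to $|D|$.
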